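# Exact traveling dark-bright solitons in the full spin-orbit coupled system: existence and stability with Raman coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin-orbit (SO) coupled Bose-Einstein condensates carry exact traveling solitons with the Raman coupling switched on. The solitons obey dark-bright (DB) boundary conditions in the basis of Raman-dressed states. On a ground-state background they exist for arbitrary SO coupling, Raman coupling, detuning and density, at almost every speed allowed by Landau's criterion. When the dressed states are weakly mixed, each phase-locked Manakov DB soliton generates exactly two such waves, with a bright component of finite amplitude. One of them is orbitally stable if an explicit function of the speed is positive, and linearly unstable if it is negative. The other is unstable in both cases. At zero detuning and weak Raman coupling, these solitons move in one direction only, and a stable range of speeds exists precisely when the velocity mismatch of the components is below the speed of sound.

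## I. Introduction

Atomic Bose-Einstein condensates (BECs) offer unusual control over both dispersion and nonlinearity. A prominent example is the spin-orbit (SO) coupling induced by Raman lasers [1], recently reviewed in Ref. [2]. It splits the single-particle spectrum into two bands and destroys Galilean invariance.

Repulsive two-component BECs also support dark-bright (DB) solitons, in which a density dip in one component confines the other. These are known in closed form for the integrable Manakov system [3,4], and have been constructed variationally for unequal interactions [5]. In SO coupled BECs, dark solitons have been studied by asymptotic and numerical methods [6]. Exact DB solitons are available when a gauge transformation removes the coupling [7,8]. Traveling magnetic solitons have been found with Rabi coupling alone [9].

The closest work is that of D'Ambroise, Frantzeskakis and Kevrekidis [10]. They observed that Raman coupling prevents the two spin components from obeying different boundary conditions, and therefore set it to zero. For weak SO coupling they then obtained approximate small-amplitude DB solitons from the Mel'nikov system. When either coupling is absent, however, the other can be transformed away, leaving the Manakov system. The essential case is thus the one in which both act. Rajaswathi *et al.* [11] recently noted that the combined transformation fails there, and studied the dynamics numerically. We are not aware of an existence or stability proof for traveling DB solitons in that case.

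Here we keep both couplings. The obstruction found in Ref. [10] concerns the bare spin components. A plane-wave background occupies a single *dressed* state, so the orthogonal dressed state is free to carry a bright soliton. This leads to three results:

- Theorem 1 gives exact traveling solitons with no small parameter.
- Theorem 2 gives the profiles of two families of finite-amplitude DB solitons for weak mixing of the dressed states. This includes weak SO coupling at finite Raman coupling, and the converse.
- Theorem 3 decides their stability, except at the threshold itself.

Several tools are borrowed. Theorem 1 uses Struwe's monotonicity argument [12], which was applied to scalar Gross-Pitaevskii waves in Refs. [13,14]. The reduction behind Theorem 2 is standard for broken symmetries [15]. Theorem 3 uses the momentum criterion [16] and the index formula of Lin and Zeng [17].

Section II introduces the model and constructs the solitons. Section III treats their stability, and Sec. IV discusses the scope of the results.

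## II. Model and its traveling solitons

### A. Mean-field model in the dressed basis

We use the homogeneous model of Ref. [10], with equal scattering lengths, and allow a detuning $\delta$. For $\Psi=(u,v)^T$ it reads

$$
i\Psi_t=\Big[-\tfrac12\partial_x^2+\big(\delta-\tfrac i2\epsilon\partial_x\big)\hat\sigma_z+\Omega_R\hat\sigma_x+|\Psi|^2\Big]\Psi ,\qquad \epsilon,\Omega_R>0. \tag{1}
$$

Fix a background density $n>0$ and wavenumber $p_0$. Define $G>0$, $\vartheta\in(0,\pi)$, $K$ and $\gamma$ by

$$
G\cos\vartheta=-(\epsilon p_0+2\delta),\quad G\sin\vartheta=2\Omega_R,\quad K=\epsilon\cos\vartheta,\quad \gamma=\frac{\epsilon}{2}\sin\vartheta=\frac{\epsilon\Omega_R}{G}. \tag{2}
$$

Thus $K^2+4\gamma^2=\epsilon^2$. At wavenumber $p_0$, the dressed states are $\chi_-=(\cos\frac\vartheta2,-\sin\frac\vartheta2)^T$ and $\chi_+=(\sin\frac\vartheta2,\cos\frac\vartheta2)^T$, with energies $E_\mp=(p_0^2\mp G)/2$. We write

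$$
\Psi=\sqrt n\,e^{i[p_0x-(E_-+n)t]}\,(a\chi_-+b\chi_+) \tag{3}
$$

and pass to the frame moving at the group velocity $p_0+K/2$. With $\eta=|a|^2+|b|^2-1$, Eq. (1) becomes exactly

$$
\begin{aligned}
ia_t&=-\tfrac12a_{xx}-i\gamma b_x+n\eta a,\\
ib_t&=-\tfrac12b_{xx}+iKb_x+Gb-i\gamma a_x+n\eta b .
\end{aligned} \tag{4}
$$

The background is $(a,b)=(1,0)$. Only the terms in $\gamma$ transfer atoms between the dressed states.

A traveling wave $\Phi=(a,b)^T$ depends on $\xi=x-ct$. Setting $q=c+K$, it satisfies

$$
-\tfrac12\Phi''-i\mathsf C\Phi'+G\Pi\Phi+n\eta\Phi=0,\qquad
\mathsf C=\begin{pmatrix}-c&\gamma\\ \gamma&-q\end{pmatrix},\quad 
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}. \tag{5}
$$

Differentiation shows that Eq. (5) has the first integrals

$$
j=\operatorname{Im}\Phi^\dagger\Phi'+\Phi^\dagger\mathsf C\Phi,\qquad 
h=\tfrac12|\Phi'|^2-G|b|^2-\tfrac n2\eta^2 . \tag{6}
$$

By a *soliton* we mean a nonconstant solution that tends exponentially, with its derivatives, to constants $(e^{i\theta_\pm},0)$ as $\xi\to\pm\infty$. It has $(j,h)=(-c,0)$. Its bright component $b$ is nontrivial, because $b\equiv0$ would force $\gamma a'=0$.

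### B. The action and Landau's criterion

The energy of Eq. (4) is

$$
E=\int\Big[\tfrac12|\Phi'|^2-K\operatorname{Im}\bar bb'+2\gamma\operatorname{Im}\bar ba'+G|b|^2+\tfrac n2\eta^2\Big]d\xi . \tag{7}
$$

Its integrand equals

$$
\tfrac12|a'+2i\gamma b|^2+\tfrac12|b'-iKb|^2+\big(G-\tfrac12\epsilon^2\big)|b|^2+\tfrac n2\eta^2. \tag{8}
$$

Where $a\ne0$, write $\Phi=e^{i\theta}(f,\beta)^T$ with $f=(1+\eta-|\beta|^2)^{1/2}$, and put $\nu=\theta'$. We use the real Hilbert space

$$
U=(\eta,\nu,\beta)\in X=H^1(\mathbb R)\times L^2(\mathbb R)\times H^1(\mathbb R;\mathbb C).
$$

The momentum, bright atom number and action are

$$
P=\int(\eta\nu+\operatorname{Im}\bar\beta\beta')=\int(\operatorname{Im}\Phi^\dagger\Phi'-\nu),\qquad N=\int|\beta|^2,\qquad S=E-cP.
$$

They are smooth on the open set $\inf f>0$, and critical points of $S$ solve Eq. (5).

The quadratic part of $S$ at $U=0$ is

$$
S_2=\int\Big[\tfrac18\eta'^2+\tfrac12\nu^2-c\eta\nu+\tfrac n2\eta^2+\tfrac12|\beta'|^2-q\operatorname{Im}\bar\beta\beta'+G|\beta|^2+\gamma\operatorname{Im}\big(\bar\beta(\eta'+2i\nu)\big)\Big].
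$$

Suppose $q^2<2G$, and let $m_e,m_o$ be the even and odd parts of

$$
m(p)=1-\frac{4\gamma^2}{p^2-2qp+2G}.
$$

Completing the square in the Fourier transform of $\beta$ leaves a form in $(\hat\eta,\hat\nu)$ with matrix

$$
\frac12\begin{pmatrix}n+p^2m_e/4&pm_o/2-c\\ pm_o/2-c&m_e\end{pmatrix}.
$$

Hence $S_2$ is coercive on $X$, and on its periodic analogues, provided that

$$
q^2<2G,\qquad m_e>0\ \text{ on }\mathbb R,\qquad n>n_L(c):=\max_p\Big[\frac{(c-pm_o/2)^2}{m_e}-\frac{p^2m_e}{4}\Big]. \tag{9}
$$

This is Landau's criterion: every Bogoliubov excitation costs energy in the moving frame. Condition (9) is open in the parameters, and we call such speeds *subcritical*.

The linear part of Eq. (4) has a symbol with determinant $\frac14p^2[(p-K)^2+2G-\epsilon^2]$. A ground-state background therefore has $G\ge\epsilon^2/2$. For such a background $m\ge0$ at $c=0$, and an interval of speeds around zero is subcritical. The only exception is the transition point $K=0$, $G=\epsilon^2/2$, where the sound speed vanishes.

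Condition (9) also gives exponential localization. The relation $j=-c$ is the equation $\delta S/\delta\nu=0$, and it determines $\nu$ algebraically. What remains is an autonomous second-order system for $(\eta,\beta)$. Its linearization at zero has no real wavenumber, since the symbol of $S_2$ is positive definite. The origin is thus hyperbolic, and solutions that approach it do so exponentially.

### C. Solitons at arbitrary Raman coupling

**Theorem 1.** *Let $\epsilon,\Omega_R>0$ and $\delta,p_0\in\mathbb R$ be arbitrary.*

*(i) If $c\neq0$ satisfies the first two conditions in (9), Eq. (5) has a soliton for almost every $n>n_L(c)$.*

*(ii) If $G\ge\epsilon^2/2$, in particular on a ground state, then for every $n>0$ it has a soliton at almost every subcritical speed.*

*(iii) If $G\ge6\epsilon^2$, in particular if $\Omega_R\ge3\epsilon^2$, every subcritical soliton is a net density depletion: $\int\eta<0$.*

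We construct solutions on long rings and let the length diverge. The following fact identifies the background of the limit.

**Lemma 1.** *Let $c\gamma\ne0$. A solution of Eq. (5) on $\mathbb R$ with $\eta\equiv0$ and $(j,h)=(-c,0)$ is a constant $(e^{i\theta},0)$.*

*Proof.* The solution is bounded and solves a linear system with constant coefficients. It is therefore a finite sum $\sum e^{ip_l\xi}w_l$, with distinct real $p_l$, nonzero $w_l$ and $T(p_l)w_l=0$, where $T(p)=\frac12p^2+p\mathsf C+G\Pi$.

Suppose there are several terms. The highest frequency of $|\Phi|^2$ must cancel, so the vectors belonging to the largest and smallest $p_l$ are orthogonal. The two corresponding Hermitian $2\times2$ matrices then commute. This contradicts $[T(p),T(p')]=(p-p')G[\mathsf C,\Pi]\neq0$.

For a single term, $w^\dagger T(p)w=0$ gives $h=pj$. Hence $p=0$ and $\Pi w=0$. ∎

*Proof of Theorem 1.*

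**Step 1: mountain pass on a ring.** On $H^1(\mathbb R/\ell\mathbb Z;\mathbb C^2)$, with $\ell$ a large integer, let $S_\ell=E-c\int\operatorname{Im}\Phi^\dagger\Phi'$. In the two cases define

$$
\begin{aligned}
\text{(i)}\quad&\lambda=n, & F_\lambda&=S_\ell+n\ell^{-1/2}N, & \mathcal B&=\tfrac12\textstyle\int\eta^2+\ell^{-1/2}N,\\
\text{(ii)}\quad&\lambda=1/|c|, & F_\lambda&=\lambda(S_\ell+\ell^{-1/2}N), & \mathcal B&=E+\ell^{-1/2}N .
\end{aligned}
$$

Let $\lambda$ range over a compact interval on which (9) holds, with the sign of $c$ fixed. Then $F_\lambda$ is affine in $\lambda$ with slope $\mathcal B\geq0$. Moreover, $\mathcal B$ controls $\int\eta^2+\ell^{-1/2}N$; in case (ii) this follows from Eq. (8).

Critical points of $F_\lambda$ solve Eq. (5) with $G$ increased by $O(\ell^{-1/2})$. For fixed $\ell$, the functional is coercive and its gradient is a multiple of the identity plus a compact map. It therefore satisfies the Palais-Smale condition.

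Let $\phi$ change linearly from $0$ to $2\pi\operatorname{sgn}c$ over a length $\ell_0$, and be constant elsewhere. Then

$$
S_\ell(e^{i\phi},0)=2\pi^2/\ell_0-2\pi|c|<0
$$

for a fixed large $\ell_0$. Let $M_\ell(\lambda)$ be the infimum of $\max F_\lambda$ over paths from $(1,0)$ to $(e^{i\phi},0)$.

For states with zero winding and small $\|U\|_X$, condition (9) gives $F_\lambda\ge\text{const}\,\|U\|_X^2$. Every path must leave this set, so $M_\ell>0$. The straight path gives $M_\ell\le C$, independently of $\ell$.

**Step 2: critical points with uniform bounds.** Each $M_\ell$ is nondecreasing, so $\int M_\ell'\,d\lambda\le C$. By Fatou's lemma, for almost every $\lambda$ there are $C_0$ and a sequence $\ell\to\infty$ with $M_\ell'(\lambda)<C_0$. Fix such $\lambda$ and $\ell$, and write $M=M_\ell(\lambda)$.

For small $\tau>0$, choose a path on which $F_{\lambda+\tau/C_0}\le M+\tau$. On this path $F_\lambda\le M+\tau$. On the part $\Sigma$ of the path where $F_\lambda\ge M-\tau$, we have $\mathcal B\le2C_0$.

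Within distance $2\sqrt\tau$ of $\Sigma$ there is a point with $|F_\lambda-M|\le2\tau$ and $\|\nabla F_\lambda\|\le8\sqrt\tau$. Otherwise the deformation lemma [18, Lemma 2.3] would push $\Sigma$ down to level $M-\tau$, without raising $F_\lambda$ or moving the endpoints, contrary to the definition of $M$.

Letting $\tau\to0$ gives a critical point $\Phi_\ell$ at level $M$, with

$$
\int\eta_\ell^2\le C,\qquad \int|b_\ell|^2\le C\sqrt\ell . \tag{10}
$$

This point is not a nondegenerate local minimum modulo the global phase. If it were, $F_\lambda$ would exceed $M$ by a fixed amount on the boundary of a small tube around its phase orbit. For small $\tau$ our paths enter that tube from outside while staying below $M+\tau$, which is impossible.

**Step 3: the background.** By Eq. (10), $\Phi_\ell$ is uniformly bounded in $L^4$ on unit intervals. Equation (5) then bounds $(\Phi_\ell'+2i\mathsf C\Phi_\ell)'$ in $L^{4/3}$ on these intervals. It follows that $\Phi_\ell$, and then all its derivatives, are uniformly bounded. Translates thus have subsequences converging locally in $C^2$ to solutions of Eq. (5).

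Again by Eq. (10), some unit interval has $\int(\eta_\ell^2+|b_\ell|^2)=O(\ell^{-1/2})$. The limit on that interval has $b=0$ and $|a|=1$, hence $a'=0$. Evaluating the first integrals there gives $(j_\ell,h_\ell)\to(-c,0)$.

**Step 4: a nontrivial limit.** Suppose $\|\eta_\ell\|_\infty\to0$ along a subsequence. By Lemma 1, every limit of translates is then the background. Thus $\eta_\ell,\eta_\ell',\nu_\ell,\beta_\ell,\beta_\ell'$ tend to zero uniformly.

In the coordinates $(\eta,\theta,\beta)$, at fixed winding, the Hessian at $\Phi_\ell$ then differs by $o(1)$ from a positive multiple of the coercive form $S_2$. This makes $\Phi_\ell$ a nondegenerate local minimum modulo the phase, contrary to Step 2.

We can therefore translate so that the limit $\Phi$ has $\eta(0)\ne0$. It has $\eta\in L^2$ and bounded derivatives, so $\eta\to0$ at infinity. Applying Lemma 1 to limits of its translates gives $b,\Phi'\to0$. By Sec. II B the convergence is exponential. This proves (i) and (ii).

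**Step 5: depletion.** For a soliton put

$$
I=\int\operatorname{Im}\Phi^\dagger\Phi',\quad I_a=\int\operatorname{Im}\bar ba',\quad I_b=\int\operatorname{Im}\bar bb',\quad \mathcal T=\int|\Phi'|^2 .
$$

From $h=0$ we have $\mathcal T=2GN+n\int\eta^2$. Three further identities hold:

$$
\begin{aligned}
n\textstyle\int\eta&=cI+KI_b-2\gamma I_a-\mathcal T-\tfrac n2\textstyle\int\eta^2,\\
I&=c\textstyle\int\eta+KN-2\gamma\int\operatorname{Re}\bar ab,\\
G\textstyle\int\operatorname{Re}\bar ab&=KI_a+2\gamma I_b-\gamma I .
\end{aligned}
$$

The first follows by multiplying Eq. (5) by $\Phi^\dagger$, and the second by integrating $j+c=0$. For the third, multiply the $b$ equation by $\bar a$, subtract $b$ times the conjugate $a$ equation, and integrate. Elimination gives

$$
\Big(n-\frac{c^2}{m(0)}\Big)\int\eta=-\mathcal T-\frac n2\int\eta^2+KI_b-2\gamma I_a+\frac{c}{m(0)}\Big[KN-\frac{2\gamma}G(KI_a+2\gamma I_b)\Big].
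$$

The factor on the left is positive by (9). Let $s=\epsilon/\sqrt{2G}$. Since $N\le\mathcal T/2G$, both $|KI_b-2\gamma I_a|$ and $|KI_a+2\gamma I_b|$ are at most $s\mathcal T$. Also $m(0)\ge1-s^2$ and $|c|\le\sqrt{2G}(1+s)$. The right side is therefore at most

$$
\Big[-1+s+\frac{s+2s^2}{1-s}\Big]\mathcal T,
$$

which is negative for $s^2\le1/12$. ∎

### D. Phase-locked DB solitons and the Mel'nikov system

We now determine the profiles for small $\gamma$, treating $(c,K,G,\gamma)$ as independent parameters. From here on $n=1$. This amounts to measuring $c,K,\gamma,\epsilon$ in units of $\sqrt n$, and $G,\Omega_R$ in units of $n$.

At $\gamma=0$, Eq. (4) is gauge equivalent to the Manakov system. Its DB solitons [3,4] have an independent speed and width, and their relative phase generally rotates in time. They solve Eq. (5) when that rotation stops. The profile is then

$$
a_0=\frac{c-i\kappa\tanh\kappa\xi}{r},\qquad b_0=A\,e^{i(q\xi+\varphi)}\operatorname{sech}\kappa\xi,\qquad \eta_0=-\kappa^2\operatorname{sech}^2\kappa\xi, \tag{11}
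$$

where $A=\kappa\sqrt{r^{-2}-1}$, the phase $\varphi$ is arbitrary, and

$$
\kappa^2=2G-(c+K)^2>0,\qquad r^2=c^2+\kappa^2<1,\qquad c\neq0. \tag{12}
$$

Let $U_0^\varphi\in X$ denote this solution and $L_0$ the Hessian of $S$ there.

**Lemma 2.** *The form $L_0$ has exactly one negative direction. Its kernel is spanned by $\partial_\xi U_0^\varphi$ and $\partial_\varphi U_0^\varphi$, and it is coercive on a complement of these three directions.*

*Proof.* In terms of $w=e^{-i(q\xi+\varphi)}b$, the action density at $\gamma=0$ is

$$
\tfrac12f'^2+\tfrac12|w'|^2+\tfrac12f^2\big[\nu-c(1-f^{-2})\big]^2+V(f,|w|),
$$

$$
V(f,g)=-\tfrac12c^2(f-f^{-1})^2+\tfrac12\kappa^2g^2+\tfrac12(f^2+g^2-1)^2 .
$$

Put $f_0=|a_0|$ and $g_0=|b_0|$, and mark variations by a tilde, with $\tilde\theta=\int_0^\xi\tilde\nu$. The map $(\tilde\eta,\tilde\nu,\tilde\beta)\mapsto(\tilde f,\tilde\nu,\tilde w)$ is an isomorphism of $X$, because $g_0$ decays exponentially. The Hessian splits into three parts:

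- the square $\int f_0^2(\tilde\nu-2c\tilde f/f_0^3)^2$;
- the operator $-\partial_\xi^2+\kappa^2+2\eta_0$ acting on $\operatorname{Im}\tilde w$, which is nonnegative with kernel spanned by $g_0$;
- the operator $\mathcal H=-\partial_\xi^2+\nabla^2V(f_0,g_0)$ acting on $(\tilde f,\tilde g)$, where $\tilde g=\operatorname{Re}\tilde w$.

Both operators have strictly positive essential spectrum. It remains to show that $\mathcal H$ has a one-dimensional kernel and one negative eigenvalue.

*Kernel.* The system $(f,g)''=\nabla V$ conserves $e=\frac12(f'^2+g'^2)-V$ and implies

$$
\eta''=4e+4(1-c^2)\eta+6\eta^2+4r^2g^2,\qquad g''=(\kappa^2+2\eta)g. \tag{13}
$$

This is the stationary Mel'nikov system, which here holds without approximation.

An element of $\ker\mathcal H$ decays, so $\tilde e=0$. Put $z=\kappa\xi$, $\tilde\eta=\kappa^2Y_1$, $\tilde g=g_0Y_2$ and $k=\sqrt{1-c^2}/\kappa>1$. Linearizing Eq. (13) gives

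$$
\begin{aligned}
\partial_z^2Y_1&=(4k^2-12\operatorname{sech}^2z)Y_1+8(k^2-1)\operatorname{sech}^2z\;Y_2,\\
\partial_z^2Y_2&=2\tanh z\;\partial_zY_2+2Y_1 .
\end{aligned}
$$

As usual for equations of KdV type, a squared eigenfunction provides a solution. The function $\psi=e^{-kz}(k+\tanh z)$ obeys

$$
\psi_{zz}=(k^2-2\operatorname{sech}^2z)\psi,\qquad \psi_z+\psi\tanh z=(1-k^2)e^{-kz},
$$

and substitution shows that $Y_1=(\psi^2)_z$, $Y_2=-e^{-kz}\psi$ solves the linearized system.

The solutions $(\tilde\eta,\tilde g)$ that decay at $+\infty$ form a two-dimensional space, since the limiting exponents in $z$ are $\pm2k$ and $\pm1$. This space is spanned by the solution just found and the translation mode. The former is unbounded at $-\infty$, so only the translation mode lies in the kernel.

*Negative eigenvalues.* Since the kernel has constant dimension, their number is independent of $\kappa\in(0,\sqrt{1-c^2})$ at fixed $c$. We count them as $r\to1$.

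In that limit $g_0\to0$ and $\mathcal H$ becomes diagonal. Its first entry annihilates $f_0'$, which has one zero, and so has one negative eigenvalue. Its second entry has the ground state $\operatorname{sech}\kappa\xi$ at zero. For $r$ slightly below 1, the latter becomes an even eigenfunction $Y\approx(0,\operatorname{sech}\kappa\xi)$ with a small eigenvalue $\mu$.

Differentiating the profile equation gives $\mathcal H\,\partial_\kappa(f_0,g_0)=-2\kappa(0,g_0)$. Hence

$$
\mu\,\langle Y,\partial_\kappa(f_0,g_0)\rangle=-2\kappa\langle Y,(0,g_0)\rangle<0 .
$$

As $r\to1$, $\partial_\kappa A\to-\infty$ while $\partial_\kappa f_0$ stays bounded in $L^2$. The scalar product on the left is therefore negative, so $\mu>0$. ∎

We now switch on $\gamma$. Let $X_\perp\subset X$ be the $L^2$-orthogonal complement of $\ker L_0$. By Lemma 2 and the implicit function theorem, there is a unique small correction in $X_\perp$, of size $O(\gamma)$, such that $\nabla S$ at the corrected state $U^\varphi$ vanishes on $X_\perp$. ODE regularity gives $\partial_\xi U^\varphi\in X$, and translation invariance gives $\langle\nabla S,\partial_\xi U^\varphi\rangle=0$. Thus $U^\varphi$ is a critical point exactly when $\varphi$ is a critical point of $R(\varphi)=S(U^\varphi)$.

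The first-order term of $R$ is $2\gamma\int\operatorname{Im}\bar b_0a_0'$. Using $\int\operatorname{sech}^3z\cos(pz)\,dz=\frac\pi2(1+p^2)\operatorname{sech}\frac{\pi p}2$, we find

$$
R(\varphi)=\text{const}-\gamma W\cos\varphi+O(\gamma^2),\qquad W=\frac{2\pi GA}{r\kappa}\operatorname{sech}\frac{\pi q}{2\kappa}>0 . \tag{14}
$$

The function $R'(\varphi)/\gamma$ is smooth up to $\gamma=0$. It therefore has exactly two zeros, both simple, near $0$ and $\pi$.

Let $U_\gamma$ be either resulting solution and $L_\gamma$ its Hessian. The three subspaces $\mathbb RU_\gamma'$, $\mathbb R\,\partial_\varphi U^\varphi$ and $X_\perp$ are mutually $L_\gamma$-orthogonal. The form vanishes on the first, takes the value $R''$ on $\partial_\varphi U^\varphi$, and is nondegenerate with one negative direction on the third. Finally, (12) implies (9) for small $\gamma$, so the solutions are exponentially localized. We have proved the following.

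**Theorem 2.** *Let $(c,K,G)$ satisfy (12). For all sufficiently small $\gamma>0$, a fixed neighborhood in $X$ of the family (11) contains exactly two solitons, up to translation and global phase:*

$$
U^{\rm I}_\gamma=U_0^{0}+O(\gamma),\qquad U^{\rm II}_\gamma=U_0^{\pi}+O(\gamma).
$$

*They depend smoothly on $(c,K,G,\gamma)$. Their Hessians have kernel $\mathbb RU_\gamma'$, and one and two negative directions, respectively. The required smallness of $\gamma$ is locally uniform in $(c,K,G)$.*

## III. Stability results

### A. The stability criterion

In the moving frame, Eq. (4) takes the Hamiltonian form

$$
U_t=J\nabla S(U),\qquad J(F_\eta,F_\nu,F_\beta)=\big(-\partial_\xi F_\nu,\,-\partial_\xi F_\eta,\,-\tfrac i2F_\beta\big).
$$

The operator $J$, from its maximal domain in $X^*$ to $X$, is injective and anti-self-dual. It satisfies $J\nabla P=-U'$ and $J\nabla N=-(0,0,i\beta)$.

Define

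$$
\zeta=c+i\kappa,\qquad D=\operatorname{Re}\big[(\zeta+K)^2(\zeta^{-2}-1)\big], \tag{15}
$$

and let $d(U)$ be the distance in $X$ from $U$ to the translates of the soliton.

**Theorem 3.** *Assume (12) and $D\ne0$, and let $\gamma>0$ be sufficiently small, locally uniformly in $(c,K,G)$.*

*(i) If $D>0$, soliton I is orbitally stable. Initial data with small $d$ give global solutions with $\sup_t d(U(t))\le C\,d(U(0))$.*

*(ii) The number of eigenvalues of $JL_\gamma$ with positive real part, counted with multiplicity, is given by the table.*

| | $D>0$ | $D<0$ |
|---|---|---|
| Soliton I | 0 | 1 |
| Soliton II | 1 | 2 |

*Proof.* Integrating Eq. (11) gives

$$
N=2\kappa(r^{-2}-1),\qquad P=2\arctan(\kappa/c)+2K\kappa/r^2-2q\kappa .
$$

Vary $\zeta$ in a direction $\dot\zeta=\dot c+i\dot\kappa$ at fixed $K$, so that $\dot G=q\dot c+\kappa\dot\kappa$. Then

$$
\dot N=2\operatorname{Im}[(\zeta^{-2}-1)\dot\zeta],\qquad \dot P=2\operatorname{Im}[(\zeta+K)(\zeta^{-2}-1)\dot\zeta].
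$$

The tangent vector $Z=\dot c\,\partial_cU_0+\dot\kappa\,\partial_\kappa U_0$ consequently obeys

$$
L_0Z=\dot c\,\nabla P-\dot G\,\nabla N,\qquad 
\langle L_0Z,Z\rangle=2\kappa\operatorname{Re}\big[(\zeta^{-2}-1)\dot\zeta^2\big]. \tag{16}
$$

At fixed $G$ we have $d\zeta/dc=-i(\zeta+K)/\kappa$. On both branches, therefore,

$$
L_\gamma\partial_cU_\gamma=\nabla P,\qquad \langle L_\gamma\partial_cU_\gamma,\partial_cU_\gamma\rangle=\frac{dP}{dc}=-\frac{2D}{\kappa}+O(\gamma). \tag{17}
$$

*Part (i).* For soliton I with $D>0$, the vector $\partial_cU_\gamma$ accounts for the only negative direction. Hence $L_\gamma$ is coercive modulo $U_\gamma'$ on the hyperplane annihilated by $\nabla P$. For large $\Lambda$, the functional

$$
S(U)-S(U_\gamma)+\Lambda\,[P(U)-P(U_\gamma)]^2 \tag{18}
$$

is then bounded above and below by positive multiples of $d(U)^2$ near the orbit.

Equation (4) is locally well posed for such data. After subtracting a mollification of the initial field, it is an equation in $H^1$ with a unitary linear group and a locally Lipschitz nonlinearity. The solution continues while $\Phi$ stays bounded. The usual regularization shows that it conserves $E$ and $P$ while $\inf|a|>0$. Conservation of (18) keeps $d(U(t))$ small, which in turn preserves both conditions. This proves (i).

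*Part (ii).* We use the following theorem [17]. Let $J$ be anti-self-dual. Let $L$ be bounded and symmetric, with finite-dimensional kernel, $n^-(L)<\infty$ negative directions, and a complement of these on which it is coercive. Then

$$
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n^-(L). \tag{19}
$$

Here $k_r+2k_c$ counts the eigenvalues of $JL$ with positive real part. The number $k_i^{\le0}$ counts nonpositive directions of $L$ on the generalized eigenspaces of the eigenvalues $i\omega$ with $\omega>0$. The number $k_0^{\le0}$ counts them on the generalized kernel modulo $\ker L$.

In our case $\ker JL_\gamma=\mathbb RU_\gamma'$ and $JL_\gamma\partial_cU_\gamma=-U_\gamma'$. The Jordan chain ends there, because $\nabla P$ annihilates the range of $JL_\gamma$ while $dP/dc\ne0$. By Eq. (17), $k_0^{\le0}=1$ for $D>0$ and $k_0^{\le0}=0$ for $D<0$. Lemma 3 below gives $k_i^{\le0}=0$, and the table follows from Eq. (19) and Theorem 2. ∎

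### B. Absence of internal modes of negative energy

For soliton II with $D<0$, Eq. (19) alone would allow a neutral oscillation of the relative phase. Such an oscillation would change the depletion or the phase jump of the soliton, and so emit sound, as is familiar for scalar dark solitons [19]. The next proof makes this mechanism precise.

**Lemma 3.** *For small $\gamma>0$, both solitons have $k_i^{\le0}=0$.*

*Proof.* Suppose not. Along a sequence $\gamma\to0$ there are then eigenvectors $y$ in the complexified space with

$$
JL_\gamma y=i\omega y,\qquad \omega>0,\qquad \langle L_\gamma y,\bar y\rangle\le0 .
$$

This also covers Jordan chains, since an eigenvector in the range of $JL_\gamma-i\omega$ has zero energy. All estimates below are locally uniform in $(c,K,G)$. Write $k_1=U_\gamma'$ and $k_2=\partial_\varphi U_0^\varphi$, with $\varphi=0$ or $\pi$. From Sec. II D,

$$
L_\gamma k_1=0,\qquad L_\gamma k_2=O(\gamma),\qquad \langle L_\gamma k_2,k_2\rangle=\pm\gamma W+O(\gamma^2). \tag{20}
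$$

**Step 1: $\omega\to0$.** Suppose $\omega$ stays away from zero along a subsequence, and normalize $\|y\|_X=1$. Pairing the eigenvalue equation with $\nabla P(U_\gamma)$ and $\nabla N(U_0)$ gives

$$
\langle\nabla P(U_\gamma),y\rangle=0,\qquad \langle\nabla N(U_0),y\rangle=O(\gamma).
$$

The quadratic form in Eq. (16) is indefinite, so some $Z$ has $\langle L_0Z,Z\rangle<0$. For this $Z$ we have $\langle L_0Z,y\rangle\to0$. By Lemma 2, $L_0$ is coercive modulo its kernel on the $L_0$-orthogonal complement of $Z$. A subsequence of $y$ thus converges to a nonzero element of $\ker L_0$. But then $y=JL_\gamma y/(i\omega)\to0$ as a distribution, which is a contradiction.

**Step 2: uniform decay.** Put $F=L_\gamma y/(i\omega)$, so that $JF=y$. The phase variation $\tilde\theta=-F_\eta$ belongs to $H^1$. Hence $y$ comes from an $H^1$ mode of the linearization of Eq. (4). This mode solves an ODE system of order eight whose coefficients converge exponentially.

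At $\gamma=\omega=0$, the limiting wavenumbers are $\pm q\pm i\kappa$, $\pm2i\sqrt{1-c^2}$ and a double zero. For small $\gamma$ and $\omega$, the first six stay away from the real axis. The last two solve a real equation of the form

$$
m(0)p^2-(\omega-cp)^2+O\big((|p|+|\omega|)^3\big)=0 .
$$

Since $c^2<m(0)$, they are real and distinct, and describe sound waves that are not square integrable. By the asymptotic theory of linear ODEs [20], $y$ therefore decays exponentially at a rate independent of $\gamma$. Since $JF=y$ with $F_\eta,F_\nu\in H^1$,

$$
\int y_\eta=\int y_\nu=0. \tag{21}
$$

**Step 3: expansion of the eigenvector.** Equip $X$ and $X^*$ with the weight $\cosh\alpha\xi$, for a small fixed $\alpha>0$, and use these norms from now on. Conjugation by the weight changes $L_0$ by $O(\alpha)$. Lemma 2 thus gives $\|w\|\le C\|L_0w\|$ on $X_\perp$. We still have $L_\gamma-L_0=O(\gamma)$, and hence $k_1\to U_0'$. Integrating $JF=y$ from the nearer infinity gives $\|F\|\le C\|y\|$.

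Normalize $\|y\|=1$, and write $y=s_1k_1+s_2k_2+w$ with $w\in X_\perp$. Then

$$
L_\gamma w=i\omega F-s_2L_\gamma k_2,\qquad \|w\|\le C(\omega+\gamma|s_2|). \tag{22}
$$

Along a subsequence, $y\to y_0\in\ker L_0\setminus\{0\}$ and $F\to F_0$ with $JF_0=y_0$. Thus $F_0$ is a nonzero combination of $\nabla P$ and $\nabla N$, and $\langle F_0,k_2\rangle=0$.

Pairing Eq. (22) with $k_2$ and using Eq. (20) gives $\gamma s_2=o(\omega)$. It follows that $w/(i\omega)$ converges to a solution of $L_0Z=F_0$. By Eq. (16), this solution equals $\dot c\,\partial_cU_0+\dot\kappa\,\partial_\kappa U_0$ modulo $\ker L_0$, for some complex pair $(\dot c,\dot\kappa)\neq(0,0)$.

The two integrals in Eq. (21) are continuous in the weighted norm. They vanish on $y$, on $k_1$ and on $\ker L_0$, and hence on $Z$. However,

$$
\int\eta_0=-2\kappa,\qquad \int\nu_0=-2\arctan(\kappa/c),
$$

and the Jacobian of this pair with respect to $(c,\kappa)$ is nonzero. Therefore $\dot c=\dot\kappa=0$, which is a contradiction. ∎

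### C. DB solitons on the ground state

We now apply these results to the ground states at $\delta=0$. Their group velocity vanishes, so $c$ is the laboratory speed.

*Weak SO coupling.* This is the regime of Ref. [10], with the Raman coupling restored. Here $p_0=K=0$, $G=2\Omega_R$ and $\gamma=\epsilon/2$. Condition (12) becomes

$$
0<\Omega_R<\tfrac14,\qquad 0<|c|<2\sqrt{\Omega_R},\qquad \kappa^2=4\Omega_R-c^2 ,
$$

and $D=1-c^2+\kappa^2>0$. For every such $\Omega_R$ and $c$, and all small $\epsilon$, there is thus an orbitally stable DB soliton. Its bright atom number is

$$
N=2\kappa\Big(\frac1{4\Omega_R}-1\Big)+O(\epsilon),
$$

which stays finite and nonzero as $\epsilon\to0$. The waves of Ref. [10], by contrast, vanish in that limit.

*Weak Raman coupling.* Now fix any $\epsilon>0$ and let $\Omega_R$ be small. The ground state polarized along $u$ has $G=\epsilon^2/2$, $\gamma=2\Omega_R/\epsilon$ and $K=\epsilon+O(\Omega_R^2)$. Since $\vartheta=O(\Omega_R)$, the bare component $u$ is dark, and $v$ is bright on a pedestal of amplitude $O(\Omega_R)$.

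As $\Omega_R\to0$, we have $\kappa^2=-c(c+2\epsilon)$ and $r^2=-2\epsilon c$. Equations (12) and (15) become

$$
-c_{\max}<c<0,\qquad c_{\max}=\min\Big(2\epsilon,\frac1{2\epsilon}\Big),\qquad 
D=\frac12-\frac{\epsilon}{2|c|}+\epsilon^2-2(\epsilon-|c|)^2 . \tag{23}
$$

These solitons therefore move in one direction only.

As a function of $|c|$, $D$ is strictly concave, increases on $(0,\epsilon)$, and tends to $-\infty$ at zero. Its values at three points are

$$
D(\epsilon)=\epsilon^2,\qquad D(2\epsilon)=\tfrac14-\epsilon^2,\qquad D\Big(\frac1{2\epsilon}\Big)=\frac{(4\epsilon^2-1)(1-\epsilon^2)}{2\epsilon^2}.
$$

For $\epsilon<1$, it thus has exactly one zero $c_*$ in $(0,c_{\max})$. At each fixed speed, and for small enough $\Omega_R$, soliton I is stable if $|c|>c_*$ and unstable if $|c|<c_*$. For $\epsilon\ge1$, $D$ is negative throughout the interval and both solitons are unstable. In the original units, a stable range of speeds exists precisely when $\epsilon<\sqrt n$.

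## IV. Discussion and conclusions

We have shown that Raman coupling is compatible with traveling DB solitons once the dark and bright components are identified with the dressed states. Exact solitons with these boundary conditions exist for all coupling strengths, for almost all parameters satisfying Landau's criterion. For weak mixing, the coupling ties the width of a DB soliton to its speed and selects two relative phases. The sign of $D$ then determines whether one of the two resulting solitons is stable.

The results concern an untrapped condensate with equal scattering lengths. Theorem 1 leaves a set of parameters of measure zero undecided, and guarantees a net depletion only for $G\ge6\epsilon^2$. The stability classification requires small $\gamma$ and $D\neq0$, and the instabilities it establishes are linear ones.

It would be useful to remove the exceptional set, as was recently done for the planar scalar equation [21]. Other natural questions are how the stable branch continues to strong mixing, and how a soliton that can move in only one direction behaves at a turning point in a trap.
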